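\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\He}{\mathrm{He}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\begin{frontmatter}

\title{The sharp range of pointer shifts and the negative probabilities at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the mean pointer shifts in a measurement with postselection, without any expansion in the coupling strength. Take a Gaussian pointer and an observable with $n$ distinct eigenvalues, and measure the shifts in units of the initial standard deviations. We prove that postselection cannot move the pointer in phase space farther from its classically allowed range than the largest zero of the $n$th Hermite polynomial. This holds for every coupling strength, spectrum, preselection and postselection, and the constant is optimal for every observable. We also prove that the largest anomalous position shift is controlled by the largest momentum shift. As consequences, the ``negative number of particles'' inferred in a path has a bound independent of how many particles are used, and a negative reading puts an explicit upper limit on the information gain of the measuring device.
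\end{abstract}

\end{frontmatter}

\section{Introduction}

Aharonov, Albert and Vaidman found that, when a system is both preselected and postselected, the mean reading of a weakly coupled pointer can fall far outside the spectrum of the measured observable~\cite{aav}. The effect has been used to detect the spin Hall effect of light~\cite{hosten} and very small beam deflections~\cite{dixon}. It also produces the ``negative probabilities'' of Hardy's paradox~\cite{hardy,abprt}, which have been seen in the laboratory~\cite{hardyexp}. Experiments and theory now cover the whole passage from weak to strong coupling~\cite{pan,lupu,mcgowan,hanashiro}, so one would like limits on the effect that hold throughout.

Zhu, Wei, Liu and Wu~\cite{source} obtained the bounds $|\delta q|\le 1/(2\Delta p)$ and $|\delta p|\le\Delta p$ on the mean shifts at very weak coupling. They derived them for $\mathbf A^2=\mathbf A$ and $\mathbf A^2=1$, and gave a qualitative argument for general $\mathbf A$. Related second-order results are in~\cite{kofman,dilorenzo}, and observables with two eigenvalues have been solved at all couplings~\cite{zhu,koike,nakamura}. For $n$ eigenvalues, Lee and Tsutsui showed that the shifts are bounded at fixed coupling~\cite{lee}. The closest work to ours is that of Pang, Brun, Wu and Chen~\cite{pang}. They reduced the problem to an $n\times n$ eigenvalue problem and found its weak-coupling limit. That limit depends on $n$, so the bounds of~\cite{source} cannot hold for all observables. As far as we know, no sharp explicit bound at finite coupling has been given for any $n\ge3$.

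In this article we give such a bound for all $n$, for Gaussian pointers. It treats position and momentum jointly, and it shows that no intermediate coupling and no arrangement of the eigenvalues produces a larger anomaly than the weak limit does. We then return to two questions suggested by~\cite{source}. How negative can an inferred probability be when many particles, possibly entangled, act on the same pointer? How much information can a device gain if it is able to show a given negative reading?

\section{The range of the pointer's shifts at arbitrary coupling}

Let $\mathbf A=\sum_{j=1}^n a_jE_j$ have distinct eigenvalues $a_1<\dots<a_n$, with $n\ge2$ and spectral projectors $E_j$ of any rank. We set $\hbar=1$ and take the interaction and the initial pointer state to be
\begin{equation}\label{model}
H=g\delta(t-t_0)\mathbf A\otimes p,\qquad \Phi(q)=(2\pi\Delta^2)^{-1/4}e^{-q^2/4\Delta^2},
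\end{equation}
with $g>0$ and $\Delta p=1/(2\Delta)$. Other Gaussian states are treated at the end of this section. It is convenient to use
\begin{equation}
Q=q/\Delta,\qquad P=p/\Delta p,\qquad h=g\Delta p,\qquad \alpha_j=ha_j ,
\end{equation}
so that $P=-2i\partial_Q$. The eigenvalue $a_j$ sends the pointer to $\phi_{\alpha_j}$, where
\begin{equation}
\phi_x(Q)=e^{-ixP}\phi_0(Q)=(2\pi)^{-1/4}e^{-(Q-2x)^2/4}.
\end{equation}
With $G(x,y)=\langle\phi_x|\phi_y\rangle=e^{-(x-y)^2/2}$, Gaussian integration gives
\begin{equation}\label{elements}
\bra{\phi_x}Q\ket{\phi_y}=(x+y)G(x,y),\qquad \bra{\phi_x}P\ket{\phi_y}=i(x-y)G(x,y).
\end{equation}

A pre- and postselection (PPS) consists of a density operator $\rho_s$ and an operator $0\le\Pi_f\le1$, with nonzero probability of success. It leaves the pointer in a state proportional to
\begin{equation}
\sum_{j,k}\mathrm{tr}(\Pi_fE_j\rho_sE_k)\,\ket{\phi_{\alpha_j}}\bra{\phi_{\alpha_k}},
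\end{equation}
which is supported on $V=\mathrm{span}\{\phi_{\alpha_1},\dots,\phi_{\alpha_n}\}$. Conversely, any nonzero vector $\sum_ju_j\phi_{\alpha_j}$ is produced by $\ket{\psi_i}\propto\sum_ju_j\ket{a_j}$ and $\ket{\psi_f}\propto\sum_j\ket{a_j}$. This reduction is taken from~\cite{lee,pang}. The attainable pairs $(\delta Q,\delta P)=(\delta q/\Delta,\delta p/\Delta p)$ therefore form the numerical range $\mathcal R$ of the compression of $Q+iP$ to $V$. This set is compact, and it is convex by the Toeplitz--Hausdorff theorem. We write
\begin{equation}
\mu=\max_{\rm PPS}|\delta p|/\Delta p .
\end{equation}

Let $\He_k$ be the monic Hermite polynomials for the standard normal measure $d\gamma$. They obey $\He_{k+1}(z)=z\He_k(z)-k\He_{k-1}(z)$ and $\He_{k+1}'=(k+1)\He_k$. Also $\He_k(z)=\det(z-J_k)$, where $J_k$ is the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $1,\sqrt2,\dots,\sqrt{k-1}$. The largest zero $\xi_k$ of $\He_k$ increases with $k$, and~\cite{szego}
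\begin{equation}
\xi_2=1,\quad \xi_3=\sqrt3,\quad \xi_4=\sqrt{3+\sqrt6},\qquad \xi_k\sim2\sqrt k\quad(k\to\infty).
\end{equation}

We shall prove two inequalities, valid for every $g$ and every PPS. The first is
\begin{equation}\label{mainA}
\mu<\xi_n .
\end{equation}
The second is that, for every angle $\theta$,
\begin{equation}\label{mainB}
\delta Q\cos\theta+\delta P\sin\theta\le(\alpha+\alpha')\cos\theta+\sqrt{(\alpha-\alpha')^2\cos^2\theta+\mu^2},
\end{equation}
where $(\alpha,\alpha')=(\alpha_n,\alpha_{n-1})$ if $\cos\theta\ge0$ and $(\alpha,\alpha')=(\alpha_1,\alpha_2)$ otherwise. Together they give our main result,
\begin{equation}\label{main}
\left(\frac{\dist\big(\delta q,[ga_1,ga_n]\big)}{\Delta}\right)^2+\left(\frac{\delta p}{\Delta p}\right)^2\le\mu^2<\xi_n^2 .
\end{equation}
The proof has four steps, after which we show that $\xi_n$ cannot be lowered.

\medskip
\emph{First we prove that every superposition $\chi$ of $m$ states $\phi_x$, with arbitrary real centers, satisfies}
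\begin{equation}\label{bern}
\|P\chi\|\le\xi_{m+1}\|\chi\| .
\end{equation}
Erd\'elyi proved an inequality of this form with $C\sqrt m$ in place of $\xi_{m+1}$, where $C$ is an unspecified absolute constant~\cite{erdelyi}. Here we need the exact constant.

Fix $\lambda>\xi_{m+1}$, put $\eta=x-y$, and consider the real symmetric kernel
\begin{equation}
K(x,y)=\bra{\phi_x}\lambda^2-P^2\ket{\phi_y}=\int(\lambda^2-P^2)e^{i\eta P}d\gamma(P).
\end{equation}
For $1\le k\le m$ we compute $W_k=\det[\partial_x^r\partial_y^sK]_{r,s=0}^{k-1}$. The derivatives bring down $(iP)^r(-iP)^s$, and the powers of $\pm i$ cancel in the determinant. Shift the contour by $P=t+i\eta$. Row and column operations then replace each $(t+i\eta)^r$ by $\He_r(t)$. With $z=\lambda-i\eta$ we get
\begin{equation}\label{W}
\begin{split}
W_k&=e^{-k\eta^2/2}\det\left[\int \He_r(t)\He_s(t)(z-t)(\bar z+t)\,d\gamma(t)\right]\\
&=e^{-k\eta^2/2}\Big(\prod_{r<k}r!\Big)\det\left[(z-J_k)(\bar z+J_k)-k\,\mathbf e\mathbf e^T\right],
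\end{split}
\end{equation}
where $\mathbf e$ is the last coordinate vector. The last term appears because the matrix of $t^2$ in the first $k$ orthonormal Hermite polynomials is $J_k^2+k\,\mathbf e\mathbf e^T$. We have $\det(z\pm J_k)=\He_k(z)$ and $\mathbf e^T(z\pm J_k)^{-1}\mathbf e=\He_{k-1}(z)/\He_k(z)$, together with
\[
(\bar z+J_k)^{-1}(z-J_k)^{-1}=\frac{(z-J_k)^{-1}+(\bar z+J_k)^{-1}}{2\lambda}.
\]
So the last determinant in Eq.~(\ref{W}) equals
\begin{equation}\label{W2}
|\He_k(z)|^2\left(1-\frac k\lambda\re\frac{\He_{k-1}(z)}{\He_k(z)}\right)=\frac{|\He_k(z)|^2}{\lambda}\re\frac{\He_{k+1}(z)}{\He_k(z)} .
\end{equation}
If $t_l$ are the zeros of $\He_{k+1}$, then $(k+1)\He_k(z)/\He_{k+1}(z)=\sum_l(z-t_l)^{-1}$. This has positive real part, since $\re z=\lambda>t_l$, and so has its reciprocal. Hence $W_k>0$ for all real $x,y$ and all $k\le m$.

We pass from derivatives to distinct points by a classical argument of total positivity~\cite{polya,karlin}. Suppose that the Wronskians $W(f_1,\dots,f_r)$ of smooth real functions are positive everywhere for all $r\le k$. Then $\det[f_r(x_j)]>0$ whenever $x_1<\dots<x_k$. To see this, put $\tilde f_r=(f_{r+1}/f_1)'$. Their Wronskians $W(\tilde f_1,\dots,\tilde f_r)=W(f_1,\dots,f_{r+1})/f_1^{r+1}$ are positive, and
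\[
\det[f_r(x_j)]=\prod_jf_1(x_j)\int_{x_1}^{x_2}\!dt_1\cdots\int_{x_{k-1}}^{x_k}\!dt_{k-1}\,\det[\tilde f_r(t_j)],
\]
so the claim follows by induction on $k$.

Apply this at fixed $x$ to the functions $y\mapsto\partial_x^{r-1}K(x,y)$. It gives $\det[\partial_x^{r-1}K(x,y_j)]_{r,j=1}^k>0$ for increasing $y_j$ and all $k\le m$. These determinants are the Wronskians of the functions $x\mapsto K(x,y_j)$. A second application gives $\det[K(x_i,x_j)]_{i,j=1}^k>0$ for increasing $x_j$ and all $k\le m$. By Sylvester's criterion, $\lambda^2-P^2$ is positive on the span of $\phi_{x_1},\dots,\phi_{x_m}$. Letting $\lambda\downarrow\xi_{m+1}$ proves Eq.~(\ref{bern}).

\medskip
\emph{Second, we prove Eq.~(\ref{mainA}).} A direct use of Eq.~(\ref{bern}) would give only $\xi_{n+1}$, but time reversal lets us remove one center. Let $\Pi_V$ be the projector onto $V$. Complex conjugation of wave functions preserves $V$ and reverses $P$. So there is a nonzero $\psi\in V$ with
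\[
\Pi_VP\psi=\mu\psi,\qquad \Pi_VP\bar\psi=-\mu\bar\psi .
\]
By Eq.~(\ref{elements}) we have $\mu>0$, so $\psi$ and $\bar\psi$ are orthogonal. Every $\chi$ in their span therefore obeys $\|\Pi_VP\chi\|=\mu\|\chi\|$. This span has dimension two, so it contains a nonzero $\chi$ whose coefficient of $\phi_{\alpha_n}$ vanishes. The functions $\phi_{\alpha_j}$ and $Q\phi_{\alpha_j}$ are linearly independent, so $P\chi\notin V$. Eq.~(\ref{bern}) with $m=n-1$ now gives
\begin{equation}
\mu\|\chi\|=\|\Pi_VP\chi\|<\|P\chi\|\le\xi_n\|\chi\| .
\end{equation}

\medskip
\emph{Third, we prove an auxiliary statement about roots.} For real $x_1<\dots<x_n$ and $y_1<\dots<y_n$, define
\begin{equation}\label{D}
D(\lambda)=\det M,\qquad M_{jk}=(\lambda-x_j-y_k)G(x_j,y_k).
\end{equation}
\emph{Then $D$ has $n$ real simple roots, and each root is strictly increasing in every $x_j$ and every $y_k$.} Note that $M$ need not be symmetric.

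We use the Descartes--Laguerre rule of signs~\cite{karlin,ps}. The number of real zeros of a nonzero sum $\sum_ku_ke^{y_kx}$, counted with multiplicity, is at most the number of sign changes of $(u_k)$. The same holds for $\int e^{xQ}\omega(Q)dQ$ and the sign changes of a nonzero continuous function $\omega$ with Gaussian decay. In particular the leading coefficient $\det[G(x_j,y_k)]$ of $D$ never vanishes.

Let $\lambda$ be a real root and $u\ne0$ a real vector with $Mu=0$. Put $\psi=\sum_ku_k\phi_{y_k}$ and
\begin{equation}
F(x)=\sum_ku_k(\lambda-x-y_k)G(x,y_k)=\frac{e^{-x^2}}{(2\pi)^{1/4}}\int e^{xQ}e^{-Q^2/4}(\lambda-Q)\psi(Q)\,dQ .
\end{equation}
This function vanishes at $x_1,\dots,x_n$. Writing $Z$ for the number of real zeros and $S$ for the number of sign changes, we have
\begin{equation}
n\le Z(F)\le S\big((\lambda-Q)\psi\big)\le1+S(u)\le n .
\end{equation}
So equality holds throughout. The components of $u$ are nonzero and alternate in sign, and the $x_j$ are simple zeros of $F$ and its only real zeros. The null space of $M$ has dimension one, since otherwise it would contain a nonzero vector with a vanishing component.

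Choose $u_n>0$. Then $F(x)<0$ for large $x$, so $F'(x_j)$ has the sign $-(-1)^{n-j}$. The same reasoning applies to the left null vector $v$, with $v_n>0$, and to $\tilde F(y)=\sum_jv_j(\lambda-x_j-y)G(x_j,y)$. Hence $v_jF'(x_j)<0$ and $u_k\tilde F'(y_k)<0$ for all $j,k$. The adjugate of $M$ is $\kappa uv^T$ with $\kappa\ne0$, and Jacobi's formula gives
\begin{equation}\label{grad}
\frac{\partial D}{\partial x_j}=\kappa\,v_jF'(x_j),\qquad \frac{\partial D}{\partial y_k}=\kappa\,u_k\tilde F'(y_k).
\end{equation}
All these $2n$ numbers have the sign of $-\kappa$. Now $D$ is unchanged if all $x_j$ and $y_k$ are increased by $\epsilon$ and $\lambda$ by $2\epsilon$. Thus $2\,\partial D/\partial\lambda$ is minus their sum and has the sign of $\kappa$. So every real root is simple, and by implicit differentiation it increases strictly with each $x_j$ and $y_k$.

It remains to see that all roots are real. The set of parameters $(x,y)$ for which this holds is relatively closed, by continuity of the roots. It is open, because simple real roots of a real polynomial stay real under small perturbations. It contains the points with $x=y$, where the roots are the eigenvalues of a compression of $Q$. The parameter domain is convex, hence connected, so this set is the whole domain.

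\medskip
\emph{Fourth, we prove Eq.~(\ref{mainB}).} The idea is to continue the angle $\theta$ to complex values. Put $G_{jk}=G(\alpha_j,\alpha_k)$ and, for complex $s\ne0$,
\begin{equation}\label{f}
f(\lambda,c)=\frac{\det\left[(\lambda-s\alpha_j-s^{-1}\alpha_k)G_{jk}\right]}{\det[G_{jk}]},\qquad c=\frac{s+s^{-1}}2 .
\end{equation}
The coefficient of $\lambda^{n-r}$ is a real Laurent polynomial in $s$ with exponents between $-r$ and $r$. By transposition it is invariant under $s\to1/s$. So $f$ is a real polynomial in $(\lambda,c)$ of total degree $n$, monic in $\lambda$. The substitution $s\to-s$ shows that $f(-\lambda,-c)=(-1)^nf(\lambda,c)$.

For every real $c$, all roots of $f(\cdot,c)$ are real. If $|c|\le1$, take $s=e^{i\theta}$. By Eq.~(\ref{elements}) the roots are the eigenvalues of the compression of $Q\cos\theta+P\sin\theta$ to $V$. If $c>1$, take $s>0$ and set $x_j=s\alpha_j$, $y_k=\alpha_k/s$. Since $x_jy_k=\alpha_j\alpha_k$, the matrices $[G(x_j,y_k)]$ and $[G_{jk}]$ differ only by positive row and column factors. So $f(\cdot,c)$ is a nonzero multiple of $D$, and the third step applies. The case $c<-1$ follows by parity.

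Let $\hat f(\lambda,c,w)=w^nf(\lambda/w,c/w)$. This is a homogeneous polynomial, and by parity it is even in $w$. Letting $s\to\infty$ in Eq.~(\ref{f}) with $\lambda/s$ fixed identifies the terms of top degree:
\begin{equation}\label{top}
\hat f(\lambda,c,0)=\prod_j(\lambda-2c\alpha_j).
\end{equation}
So $\hat f$ has only real roots in $\lambda$ for all real $(c,w)$.

We now use the Helton--Vinnikov theorem~\cite{hv} in the form given in~\cite{lpr}: \emph{a real homogeneous polynomial of degree $n$ in $(\lambda,c,w)$, monic in $\lambda$ and with only real roots in $\lambda$ for all real $(c,w)$, equals $\det(\lambda-cB-wC)$ for some real symmetric $n\times n$ matrices $B$ and $C$.} Apply it to $\hat f$. By Eq.~(\ref{top}), $B$ has eigenvalues $2\alpha_j$. Setting $c=0$ and $w=1$ shows that $C$ has the eigenvalues of the compression of $P$, so $\|C\|=\mu$.

Take $c=\cos\theta$, and let $\Lambda$ be the largest root of $f(\cdot,c)$. It is the maximum of the left side of Eq.~(\ref{mainB}). The two largest eigenvalues of $cB$ are $2c\alpha\ge2c\alpha'$. If $\Lambda\le2c\alpha$, then Eq.~(\ref{mainB}) is immediate. Otherwise $E=\Lambda-cB$ is positive definite. We have $\det(E-C)=0$, and evenness in $w$ gives $\det(E+C)=0$ as well. So $E^{-1/2}CE^{-1/2}$ has both $1$ and $-1$ as eigenvalues. The product of the two largest singular values of a matrix is the norm of its second exterior power, and is therefore submultiplicative. Hence
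\begin{equation}
1\le\frac{\mu^2}{(\Lambda-2c\alpha)(\Lambda-2c\alpha')} .
\end{equation}
Solving for $\Lambda$ gives Eq.~(\ref{mainB}).

The right side of Eq.~(\ref{mainB}) is at most $\mu+\max_j(2\alpha_j\cos\theta)$. This is the support function of the set of points within distance $\mu$ of the segment $[2\alpha_1,2\alpha_n]\times\{0\}$. So $\mathcal R$ lies in that set, and Eq.~(\ref{main}) is proved.

\medskip
We next show that the bound is sharp, using the limiting subspace found in~\cite{pang}. Let all $\alpha_j$ tend to one value $\alpha_0$. The divided differences of $x\mapsto\phi_x$ at $\alpha_1,\dots,\alpha_{r+1}$, for $0\le r<n$, form a basis of $V$. They converge as Schwartz functions to $(-iP)^r\phi_{\alpha_0}/r!$. These limits span the first $n$ number states of the annihilation operator $b=(Q-2\alpha_0+iP)/2$. On that span, the compression of
\[
(Q-2\alpha_0)\cos\theta+P\sin\theta=e^{-i\theta}b+e^{i\theta}b^\dagger
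\]
is unitarily equivalent to $J_n$. So the convex set $\mathcal R$ tends to the disc of radius $\xi_n$ centered at $(2\alpha_0,0)$. This gives optimality in two senses. For each fixed $\mathbf A$, the constant $\xi_n$ is approached in every direction as $g\to0$. For each fixed $g$ and each interval $[a,a']$ with $a<a'$, the shifts attainable with $n$ eigenvalues in $[a,a']$ are \emph{exactly} those with
\begin{equation}
\left(\frac{\dist(\delta q,[ga,ga'])}{\Delta}\right)^2+\left(\frac{\delta p}{\Delta p}\right)^2<\xi_n^2 ,
\end{equation}
since the eigenvalues may be clustered anywhere in the interval.

The third step also shows that the extreme values of $\delta q$ increase strictly with each eigenvalue. Contracting the spectrum toward $a_1$ or toward $a_n$ therefore gives, for every $g$,
\begin{equation}\label{twosided}
\begin{split}
ga_1+\xi_n\Delta&<\delta q_{\max}<ga_n+\xi_n\Delta,\\
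ga_1-\xi_n\Delta&<\delta q_{\min}<ga_n-\xi_n\Delta .
\end{split}
\end{equation}
This supplies explicit error bounds for the weak-coupling limit of~\cite{pang}. For $n=2$ and $g\to0$, Eq.~(\ref{main}) returns the bounds of~\cite{source}. For a spin-1 component, the limit is $\sqrt3$ times larger.

All these results extend to every Gaussian pointer state, pure or mixed. We may assume zero means, because a mean momentum only rotates the preselected state. Put $\beta=\langle\{q,p\}\rangle/(2\Delta p^2)$ and define $\Delta=1/(2\Delta p)$. The Schr\"odinger--Robertson inequality says that $\mathrm{Var}_q-\Delta^2-\beta^2\Delta p^2\ge0$. The state is obtained from $\Phi$ by applying $e^{-i\beta p^2/2}$ and then a centered Gaussian random translation of $q$ with this variance. Both operations commute with the interaction and the postselection. So the results hold with $\delta q$ replaced by $\delta q-\beta\,\delta p$.

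Some assumption on the shape of the pointer is unavoidable. For a projector and a real even pointer wave function, the $2\times2$ eigenvalue problem gives $\delta q_{\max}=\frac g2[1+(1-\langle\cos gp\rangle^2)^{-1/2}]$. This is unbounded at fixed $g$ and $\Delta p$, as one sees by putting almost all of the momentum distribution near zero and a small part far away. (See~\cite{susa} for unbounded amplification by shaped pointers.)

\section{The probabilities inferred from many particles}

Now let $N$ particles act on one pointer, and let $\mathbf A$ count those in a given path. In Hardy's experiment, $\mathbf A$ could count how many of $N$ electron--positron pairs take the two nonoverlapping arms. The eigenvalues are $0,1,\dots,N$, and the PPS may be entangled. The inferred number of particles is $\delta q/g$, and the inferred probability is $\mathit{Prob}=\delta q/(Ng)$. We denote the most negative inferred number by $-\nu_N=\delta q_{\min}/g$.

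Eq.~(\ref{mainB}) with $\theta=\pi$ reads $2h\nu_N\le-h+\sqrt{h^2+\mu^2}$. That is,
\begin{equation}\label{numu}
\nu_N(\nu_N+1)\le\frac{\mu^2}{4h^2}.
\end{equation}
For $N=1$, Eq.~(\ref{elements}) gives $\mu^2=h^2/(e^{h^2}-1)$. Then Eq.~(\ref{numu}) is an equality, since $\nu_1=\frac12[(1-e^{-h^2})^{-1/2}-1]$, as found in~\cite{source}. The space $V$ grows with $N$, so $\nu_N$ is nondecreasing. We show that it nevertheless stays bounded.

The momentum density of a state in $V$ is the standard normal density times a nonnegative function of period $L=2\pi/h$. Folding the integral onto one period shows that $\delta P$ is a weighted average of
\begin{equation}
m(P)=\frac{\sum_{k\in\mathbb Z}(P+kL)e^{-(P+kL)^2/2}}{\Theta(P)}=-\frac{\Theta'(P)}{\Theta(P)},\qquad \Theta(P)=\sum_{k\in\mathbb Z}e^{-(P+kL)^2/2}.
\end{equation}
Hence $\mu\le\max|m|$ for every $N$. The function $m$ is odd and has period $L$, so it suffices to take $0\le P\le L/2$. Pairing the terms $k$ and $-k$ gives $m(P)\le P$. Pairing $k$ and $-k-1$ gives $m(P)\ge P-L/2$. Therefore
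\begin{equation}\label{mu1}
\mu\le\pi/h .
\end{equation}

For strong coupling put $t=h^2/2$ and $r_l=e^{-(2l-1)t}$. By Poisson summation and Jacobi's triple product, $\Theta(P)$ is a constant times $\prod_{l\ge1}(1+2r_l\cos hP+r_l^2)$. For $0<r<1$, the maximum of $2r|\sin\vartheta|/(1+2r\cos\vartheta+r^2)$ is $2r/(1-r^2)$. Taking the logarithmic derivative, we obtain
\begin{equation}\label{mu2}
\mu\le\sum_{l\ge1}\frac h{\sinh[(2l-1)t]}\le\frac{h}{(1-e^{-2t})\sinh t}.
\end{equation}
It follows that $\mu\le2h/\sinh t$ for all $t$. For $t\ge1$ this comes from Eq.~(\ref{mu2}). For $t\le1$ it comes from Eq.~(\ref{mu1}), because then $\sinh t\le t\sinh1<4t/\pi$. Inserting these bounds and Eq.~(\ref{mainA}) into Eq.~(\ref{numu}) gives
\begin{equation}\label{nu}
\sqrt{\nu_N(\nu_N+1)}\le\min\left\{\frac{\xi_{N+1}}{2h},\ \frac{\pi}{2h^2},\ \frac1{\sinh(h^2/2)}\right\}.
\end{equation}

The last two bounds do not involve $N$. They have the right order at both ends of the range of couplings, although we do not claim that their constants are optimal. For $h\to0$, Eq.~(\ref{twosided}) gives $\nu_N>\xi_{N+1}/(2h)-N$, and we choose $N=\lfloor1/(4h^2)\rfloor$. For $h\to\infty$, we use $\nu_N\ge\nu_1$ together with Eqs.~(\ref{numu}) and (\ref{mu2}). The results are
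\begin{equation}
\begin{split}
\frac{1+o(1)}{4h^2}&\le\sup_N\nu_N\le\frac{\pi}{2h^2}\qquad(h\to0),\\
\frac{1+o(1)}{4}\,e^{-h^2}&\le\sup_N\nu_N\le(1+o(1))\,e^{-h^2}\qquad(h\to\infty).
\end{split}
\end{equation}

For the inferred probability, Eq.~(\ref{nu}) implies
\begin{equation}\label{prob}
\mathit{Prob}>-\frac{2\pi\Delta^2}{Ng^2}.
\end{equation}
So with a fixed device, ``negative probabilities'' fade at least as fast as $1/N$, whatever entanglement is used. It is known that anomalous collective readings can be obtained with a pointer whose width is of order $g\sqrt N$~\cite{av}. Eq.~(\ref{prob}) shows that this width is necessary: Hardy's value $\mathit{Prob}=-1$ requires $\Delta>g\sqrt{N/2\pi}$. Conversely, by Eq.~(\ref{twosided}), some PPS reaches this value as soon as $\Delta\ge2Ng/\xi_{N+1}\sim g\sqrt N$.

\section{The information gain allowed by a negative probability}

Zhu \emph{et al.}~\cite{source} linked negative probabilities to a small information gain, for one particle. Their measure of what the device learns about a particle that takes either path with probability $1/2$ is
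\begin{equation}
I_a=H_2\Big(\frac{1+\sigma}2\Big),\qquad \sigma=e^{-h^2/2},
\end{equation}
where $H_2$ is the binary entropy in bits. It is a property of the device, and it increases with $h$.

For every $N$, the attainable negativity can only decrease as $I_a$ grows. Indeed, $\nu_N\le\nu$ holds exactly when the matrix with entries $[\nu+(a_j+a_k)/2]\,e^{-h^2(a_j-a_k)^2/2}$ is positive semidefinite. Increasing $h$ multiplies it entrywise by a Gaussian Gram matrix, which preserves positivity by Schur's product theorem.

Eq.~(\ref{nu}) makes this quantitative. Suppose that the device shows a mean reading $\delta q=-\nu g<0$, for some number of particles and some PPS. Put $\tau=\sqrt{\nu(\nu+1)}$. Then $h^2/2\le\pi/(4\tau)$ and $\tau\le2\sigma/(1-\sigma^2)$. Solving for $\sigma$ gives
\begin{equation}\label{info}
I_a\le H_2\Big(\frac{1+\sigma_*}2\Big),\qquad \sigma_*=\max\left\{e^{-\pi/(4\tau)},\ \frac{\tau}{1+\sqrt{1+\tau^2}}\right\}.
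\end{equation}
The right side depends only on $\nu$. For example, a Gaussian device that can ever report ``minus one particle'' on average gains less than $3/4$ of a bit about the path of a single particle.

There is a similar bound for any observable. If the eigenvalue $a_j$ occurs with prior probability $\omega_j$, the corresponding information gain $I$ is the von Neumann entropy of $\sum_j\omega_j\ket{\phi_{\alpha_j}}\bra{\phi_{\alpha_j}}$. Let $\ell=a_n-a_1$ and $\alpha_0=\sum_j\omega_j\alpha_j$. For the mode $b$ of Section~2, this state has
\[
\langle b^\dagger b\rangle=\sum_j\omega_j(\alpha_j-\alpha_0)^2\le h^2\ell^2/4 .
\]
At mean excitation number $x$, the entropy is at most the thermal value $T(x)=(x+1)\log_2(x+1)-x\log_2x$, which increases with $x$. If some PPS puts $\delta q/g$ at a distance $\nu>0$ outside $[a_1,a_n]$, then Eq.~(\ref{main}) gives $h<\xi_n/(2\nu)$. So for every prior
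\begin{equation}\label{info2}
I<T\left(\frac{\xi_n^2\ell^2}{16\nu^2}\right).
\end{equation}
This is asymptotically exact for every $\mathbf A$. Take $\omega_1=\omega_n=1/2$, so that $I=H_2\big((1-e^{-h^2\ell^2/2})/2\big)$, and take the largest attainable $\nu$. As $g\to0$ we have $2h\nu\to\xi_n$ by Eq.~(\ref{twosided}), and the ratio of the two sides of Eq.~(\ref{info2}) tends to one.

\section{Conclusion}

We have found the sharp range of the mean shifts of a Gaussian pointer, for observables with any finite number of eigenvalues and at any coupling strength. Postselection moves the pointer less than $\xi_n$ standard deviations from the classically allowed segment in phase space, and never farther than it can move the momentum alone. It follows that the negative number of particles inferred in a path is bounded independently of the number of particles, and that any negative reading limits the information gain of the device. The bounds place no restriction on the probability of postselection. How they tighten when a minimum success rate is imposed, and which non-Gaussian pointers obey similar bounds, are questions we have not addressed.

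\end{document}
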